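# A short proof of the optimal Hölder exponent of SLE under reparametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werness proved that, for $\kappa\le4$, chordal $\mathrm{SLE}_\kappa$ in the disk can be reparametrized to be Hölder continuous of every order below $1/(1+\kappa/8)$, and of no larger order. We derive both halves of this theorem, for all $\kappa<8$, from one application of Itô's formula and the conformal change of variables in an area integral. We assume no SLE estimates. In particular, Beffara's lower bound on the Hausdorff dimension is proved here, in about a page, without a two-point estimate.

## 1. The result and its history

Let $\gamma:[0,\infty]\to\overline{\mathbb D}$ be chordal $\mathrm{SLE}_\kappa$ from $1$ to $-1$ in the unit disk, and put $d=1+\kappa/8$.

**Theorem.** *Let $0\le\kappa<8$. Almost surely:*

1. *for every $\alpha<1/d$, $\gamma$ has an $\alpha$-Hölder reparametrization $\tilde\gamma:[0,1]\to\overline{\mathbb D}$;*
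2. *for every $\alpha>1/d$, it has none.*

For $\kappa\le4$ this is the main theorem of Werness [W, Theorem 1.1].

### Previous proofs of part 1

Werness bounds the probability of $k$ crossings of an annulus. He combines this with the Aizenman–Burchard theory [AB] and the box dimension bound of Rohde and Schramm [RS].

The shortest earlier proof I know is that of Friz and Tran [FT]. They obtain finite $p$-variation for $p>\min(d,2)$ and all $\kappa\ne8$, on bounded time intervals in the half-plane. Their inputs are the sharp reverse-flow moment estimate of [JL] and a Besov–variation embedding theorem. They also report an independent proof by Lawler and Werness for $\kappa<8$.

Yuan [Y] proves a logarithmic refinement, again on bounded time intervals. He uses the forward flow from a grid of points and estimates for radial Bessel processes.

Finer results rest on the theory of the natural parametrization. Holden and Yuan [HY] find the exact variation gauge, which excludes $\alpha=1/d$ when $\kappa>0$. Zhan [Z1, Z2] shows that the natural parametrization attains every order below $1/d$. The paper [Z2] includes the whole curve in a smooth bounded domain, using reversibility at the terminal point.

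### Previous proofs of part 2

In [W] and [FT], part 2 is deduced from Beffara's theorem $\dim_H\gamma=d$ [B]. The lower bound in that theorem was proved through a two-point estimate [B, LW], and through correlation estimates for the reverse flow [L]. Schramm and Zhou [SZ] gave a simpler argument for the intersection of SLE with the boundary, and expressed the hope that it would extend to the curve itself.

Recent preprints of OpenAI [O] go much further and find an exact Hausdorff gauge. As described in [Z3, §2.1], this work includes a tail bound, with exponent $2/(2-d)$, for the area integral of the stopped Green's function martingale. Lemma 3 below involves the analogous exponent and may be related. I have not compared the proofs.

### What is new

The contribution is the proof. We use one family of processes, whose exponents are slightly perturbed from those of the Green's function martingale.

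* For $p>d$, the family contains supermartingales with strictly negative drift. Integrating the drift over the starting point controls all dyadic scales, small and large. The triangle inequality then bounds the $p$-variation of the whole curve, including both endpoints.
* For $p<d$, it contains local martingales whose spatial $L^{2/(2-p)}$ norm is bounded *deterministically*. Hölder's inequality then replaces the two-point estimate.

The proof uses no crossing estimate, reverse flow, change of measure, Bessel process, embedding theorem, natural parametrization or reversibility. Werness's auxiliary crossing bound [W, Theorem 1.2] is bypassed, not reproved.

Several ingredients are borrowed. The one-point martingales go back to [RS] and [SW], and their area integrals appear in [LS]. Dyadic approximation of the trace comes from [RS], and the use of the forward flow for regularity from [Y]. The stopping argument, the Frostman construction and the zero–one law in Section 4 follow [B] and [SZ].

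### Facts assumed

Besides basic stochastic calculus and complex analysis, we use three textbook facts. For a function $x$ on an interval and $p\ge1$, define the $p$-variation seminorm by
$$V_p(x)=\sup_{t_0<\dots<t_n}\Big(\sum_j|x(t_j)-x(t_{j-1})|^p\Big)^{1/p}.$$

* **Koebe's growth theorem** [P, Theorem 1.3]. If $h$ is univalent on $\mathbb D$, then $|h(\zeta)-h(0)|\le |h'(0)|\,|\zeta|\,(1-|\zeta|)^{-2}$.
* **Continuity of variation** [FV, Proposition 5.8]. If $x$ is continuous on $[0,1]$ and $V_p(x)<\infty$, then $t\mapsto V_p(x|_{[0,t]})$ is continuous.
* **The energy method** [MP, Theorem 4.27]. If a set carries a nonzero finite measure $\mu$ with $I_r(\mu):=\iint|z-z'|^{-r}\,d\mu(z)\,d\mu(z')<\infty$, then its Hausdorff dimension is at least $r$.

The only SLE theorem we assume is that the curve exists and tends to its target. This is needed even to state the result, and is recalled next.

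## 2. One Itô computation

For $\kappa=0$ the curve is a diameter and the theorem is trivial. Assume from now on that $0<\kappa<8$.

Let $U_t=\sqrt\kappa B_t$, where $B$ is a standard Brownian motion with filtration $(\mathcal F_t)$. For $z\in\mathbb H$, solve
$$\partial_tg_t(z)=\frac2{g_t(z)-U_t},\qquad g_0(z)=z,$$
up to the lifetime $T_z$. The map $Z_t=g_t-U_t$ is conformal from $H_t=\{z:T_z>t\}$ onto $\mathbb H$. Let $f_t$ be its inverse.

By [RS, Theorems 5.1 and 7.1], almost surely $\eta(t)=\lim_{y\downarrow0}f_t(iy)$ exists for all $t$, is continuous, and tends to $\infty$. Moreover, $H_t$ is the unbounded component of $\mathbb H\setminus\eta[0,t]$. Put
$$\phi(z)=\frac{i-z}{i+z},\qquad F_t=\phi\circ f_t,\qquad \gamma=\phi\circ\eta,\qquad\gamma(\infty)=-1 .$$

Fix $z$. For $t<T_z$, write
$$Y_t=\operatorname{Im}Z_t(z),\qquad \theta_t=\arg Z_t(z),\qquad R_t=Y_t/|g_t'(z)|.$$
Then $2R_t$ is the conformal radius of $H_t$ at $z$, so $\operatorname{dist}(z,\partial H_t)\le2R_t$ by the Schwarz lemma. The Loewner equation gives
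$$d\log Y_t=-\frac{2\,dt}{|Z_t|^2},\qquad d\log R_t=-\frac{4\sin^2\theta_t\,dt}{|Z_t|^2},$$
$$d\theta_t=\frac{(\kappa-4)\sin\theta_t\cos\theta_t}{|Z_t|^2}\,dt+\frac{\sin\theta_t}{|Z_t|}\,dU_t .$$
In particular, $Y_t$ and $R_t$ decrease, $\partial_tY_t^2\ge-4$, and $|\partial_tg_t|\le2/Y_t$.

For real parameters $p,\varepsilon,u$, define
$$M_t=M_t(z)=R_t^{\,p-2}\;Y_t^{\,\varepsilon}\,\sin^b\theta_t,\qquad\text{where } b=\frac8\kappa(2-d+u).$$
Set $M_t=0$ for $t\ge T_z$. By Itô's formula, the drift of $dM_t/M_t$ is $|Z_t|^{-2}$ times
$$4(2-p)\sin^2\theta_t-2\varepsilon+b(\kappa-4)\cos^2\theta_t+\frac{\kappa b}2\big((b-1)\cos^2\theta_t-\sin^2\theta_t\big).$$
Since $\kappa b/2=4-\kappa/2+4u$, this simplifies to
$$\frac{dM_t}{M_t}=\Big[4bu\cos^2\theta_t+4(d-p-u)\sin^2\theta_t-2\varepsilon\Big]\frac{dt}{|Z_t|^2}+\frac{b\cos\theta_t}{|Z_t|}\,dU_t. \tag{1}$$
The stopping times $n\wedge\inf\{t:Y_t\le1/n\}$ increase to $T_z$ and localize this equation. The choice $p=d$, $u=\varepsilon=0$ gives the Green's function martingale.

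Below, $dA$ is area measure. The positive constants $c,C$ depend only on $\kappa$ and the chosen exponents.

## 3. Finite $p$-variation for $p>d$

Fix $p\in(d,2)$. To a scale $y>0$ attach the times $t_k=ky^2/16$, for $k\ge0$.

**Lemma 1.** *There is $\varepsilon_0>0$ such that, for all $y>0$,*
$$\mathbb E\sum_{k\ge0}\big(y\,|F_{t_k}'(iy)|\big)^p\le C\min(y,1/y)^{\varepsilon_0}.$$

*Proof.* Take $u=(d-p)/2$. Then $u<0<b$, and the bracket in (1) equals $4u(b\cos^2\theta_t+\sin^2\theta_t)-2\varepsilon$. Choose $\varepsilon_0\in(0,p-1)$ so small that this is at most $-c$ for both choices $\varepsilon=\pm\varepsilon_0$. Since $M\ge0$, localizing and taking expectations gives
$$\mathbb E\int_0^{T_z}\frac{M_t}{|Z_t|^2}\,dt\le CM_0\le C(\operatorname{Im}z)^{p-2+\varepsilon}. \tag{2}$$

Let $Q$ be the disk with center $iy$ and radius $y/4$. Let $E_k$ be the event that $|U_t-U_{t_k}|\le y/4$ throughout $[t_k,t_{k+1}]$. This event is independent of $\mathcal F_{t_k}$, and its probability is a positive constant.

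Suppose that $z\in f_{t_k}(Q)$ and that $E_k$ occurs. On $[t_k,t_{k+1}]$, the bound $\partial_tY_t^2\ge-4$ gives $Y_t\ge y/2$, so in particular $T_z>t_{k+1}$. Then $|\partial_tg_t|\le4/y$ gives $|Z_t|\le2y$, and hence $\sin\theta_t\ge1/4$. Since $R_t^{p-2}$ increases,
$$\int_{t_k}^{t_{k+1}}\frac{M_t}{|Z_t|^2}\,dt\ \ge\ c\,y^{p-2+\varepsilon}\,|g_{t_k}'(z)|^{2-p}.$$
Sum over $k$, and use (2) and the independence of $E_k$ from $\mathcal F_{t_k}$:
$$y^{p-2+\varepsilon}\;\mathbb E\sum_k|g_{t_k}'(z)|^{2-p}\,\mathbf 1\{z\in f_{t_k}(Q)\}\le C(\operatorname{Im}z)^{p-2+\varepsilon}.$$

Now multiply by $|\phi'(z)|^p=2^p|z+i|^{-2p}$ and integrate over $\mathbb H$. The right side has a finite integral, because $p-2+\varepsilon>-1$ and $\varepsilon<p$. On the left, substitute $z=f_{t_k}(w)$ and use the subharmonicity of $|F_{t_k}'|^p$:
$$\int_{f_{t_k}(Q)}|g_{t_k}'|^{2-p}\,|\phi'|^p\,dA=\int_Q|F_{t_k}'|^p\,dA\ \ge\ \frac{\pi y^2}{16}\,|F_{t_k}'(iy)|^p .$$
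So the expectation in the lemma is at most $Cy^{-\varepsilon}$, for both signs of $\varepsilon$. ∎

The next lemma is a standard deterministic distortion bound.

**Lemma 2.** *If $0\le t-s\le y^2/16$, then*
$$|F_t(iy/2)-F_s(iy)|\le2\Big(2+\frac{|U_t-U_s|}y\Big)^4\,y\,|F_s'(iy)|.$$

*Proof.* Let $z=f_t(iy/2)$ and $w=Z_s(z)$, so that $F_t(iy/2)=F_s(w)$. The flow from $z$ has imaginary part at least $y/2$ during $[s,t]$. Hence $\operatorname{Im}w\ge y/2$ and $|w|\le y+|U_t-U_s|$.

Apply Koebe's theorem to $h(\zeta)=F_s\big(iy\frac{1+\zeta}{1-\zeta}\big)$ at $\zeta=\frac{w-iy}{w+iy}$. Here
$$|h'(0)|=2y|F_s'(iy)|,\qquad 1-|\zeta|\ge\frac{1-|\zeta|^2}2=\frac{2y\operatorname{Im}w}{|w+iy|^2}\ge\Big(2+\frac{|U_t-U_s|}y\Big)^{-2}.$$
This gives the claim. ∎

**Proposition A.** *For $d<p<2$, we have $\mathbb E\,V_p(\gamma)^p<\infty$, where the variation is taken over all of $[0,\infty]$.*

*Proof.* For $n\in\mathbb Z$, take $y=2^{-n}$ and define the step function
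$$\gamma_n(t)=F_{t_k}(iy)\qquad\text{for }t_k\le t<t_{k+1}.$$
On each quarter of $[t_k,t_{k+1})$, the difference $\gamma_{n+1}-\gamma_n$ is constant. Its value there is $F_t(iy/2)-F_{t_k}(iy)$, where $t$ is the left endpoint of that quarter.

A step function with successive values $a_j$ satisfies $V_p^p\le2^p\sum_j|a_j|^p$, because in any partition each step takes part in at most two nonzero increments. Bound the values by Lemma 2. The variable $(U_t-U_{t_k})/y$ is independent of $\mathcal F_{t_k}$, and is centered Gaussian with variance at most $\kappa/16$. Lemma 1 therefore gives
$$\mathbb E\,V_p(\gamma_{n+1}-\gamma_n)^p\le C\,2^{-\varepsilon_0|n|}. \tag{3}$$

Let $t\ge0$ be a dyadic rational. For all large $n$ we have $\gamma_n(t)=F_t(i2^{-n})$ and $\gamma_{-n}(t)=\phi(i2^n)$. These tend to $\gamma(t)$ and $-1$ respectively, so
$$\gamma(t)=-1+\sum_{n\in\mathbb Z}\big(\gamma_{n+1}(t)-\gamma_n(t)\big).$$
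Since $\gamma$ is continuous on $[0,\infty]$, its variation can be computed using dyadic times only. Thus $V_p(\gamma)\le\sum_nV_p(\gamma_{n+1}-\gamma_n)$. By (3), this series converges in $L^p(\mathbb P)$. ∎

## 4. The dimension is at least $d$

Now take $u>0$ small, and set
$$\varepsilon=2bu>0,\qquad p=d-u-bu,\qquad q=\frac2{2-p}.$$
The bracket in (1) vanishes, so $M_t(z)$ is a local martingale on $[0,T_z)$. As $u\downarrow0$, we have $p\uparrow d$ and $qb\to16/\kappa>2$. Fix $u$ small enough that $p>1$ and $qb\ge2$.

Fix also $r\in(0,p)$, and let $K=\{x+iy:0\le x\le1,\ 1\le y\le2\}$.

**Lemma 3.** *There is a deterministic constant $C$ such that, for all $t\ge0$ and $z\in K$,*
$$\int_K\frac{M_t(z')}{|z-z'|^r}\,dA(z')\le C.$$

*Proof.* On $H_t$ we have
$$M_t^q=|g_t'|^2\,Y_t^{q\varepsilon-2}\sin^{qb}\theta_t\le|g_t'|^2\,\frac{Y_t^{q\varepsilon}}{|Z_t|^2}.$$
The factor $|g_t'|^2$ is the Jacobian of $Z_t$, which maps $K\cap H_t$ injectively into the strip $\{0<\operatorname{Im}w\le2\}$. Hence
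$$\int_KM_t^q\,dA\le\int_0^2\!\!\int_{\mathbb R}\frac{y^{q\varepsilon}}{x^2+y^2}\,dx\,dy=\pi\int_0^2y^{q\varepsilon-1}\,dy<\infty .$$
The exponent conjugate to $q$ is $2/p$. Since $r<p$, the integral $\int_K|z-z'|^{-2r/p}\,dA(z')$ is bounded uniformly in $z$. Hölder's inequality finishes the proof. ∎

**Proposition B** (Beffara). *Almost surely, $\dim_H\eta[0,\infty)\ge d$.*

*Proof.* **Step 1: measures near the curve.** For each $z$, almost surely $Y_t\to0$ as $t\uparrow T_z$. This is clear if $T_z<\infty$. If $T_z=\infty$ and $Y_t\not\to0$, then $\int_0^\infty|Z_t|^{-2}dt<\infty$. Cauchy–Schwarz and the law of the iterated logarithm then give
$$|Z_t|\le|z|+|U_t|+2\int_0^t\frac{ds}{|Z_s|}=O\big(\sqrt{t\log t}\,\big).$$
This forces the same integral to diverge, a contradiction.

For $\delta\in(0,\frac12)$ and $z\in K$, put
$$\tau_z=\inf\{t<T_z:R_t(z)\le\delta\},\qquad W(z)=M_{\tau_z}(z),$$
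with the conventions $\inf\emptyset=\infty$ and $M_\infty=0$. Before time $\tau_z\wedge T_z$ we have $M_t\le\delta^{p-2}Y_t^\varepsilon$, and $Y_t$ decreases to $0$ as $t\uparrow T_z$. So $M_{t\wedge\tau_z}(z)$ is a bounded continuous martingale with limit $W(z)$.

Let $\mu_\delta$ be the measure $W\,dA$ on $K$. It is carried by the points within distance $2\delta$ of $\eta$. Its expected mass does not depend on $\delta$:
$$\mathbb E\,\mu_\delta(K)=\int_KM_0\,dA=:m>0.$$

**Step 2: energy.** The variable $W(z)\mathbf 1\{\tau_z\le\tau_{z'}\}$ is $\mathcal F_{\tau_z}$-measurable. Optional stopping gives $\mathbb E[W(z')\mid\mathcal F_{\tau_z}]=M_{\tau_z\wedge\tau_{z'}}(z')$. Hence
$$\mathbb E\big[W(z)W(z');\,\tau_z\le\tau_{z'}\big]\le\mathbb E\big[W(z)\,M_{\tau_z}(z')\big].$$
Lemma 3 holds for all times simultaneously, so it applies at $t=\tau_z$. By symmetry in $z,z'$ and Tonelli's theorem,
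$$\mathbb E\,I_r(\mu_\delta)\le2\int_K\mathbb E\Big[W(z)\int_K\frac{M_{\tau_z}(z')}{|z-z'|^r}\,dA(z')\Big]\,dA(z)\le2Cm .$$

**Step 3: passing to the limit.** Since $\mu_\delta(K)^2\le2I_r(\mu_\delta)$, the masses have bounded second moments. The Paley–Zygmund and Markov inequalities give constants $c,L$, independent of $\delta$, such that
$$\mathbb P\big(\mu_\delta(K)\ge m/2,\ I_r(\mu_\delta)\le L\big)\ge c .$$
With probability at least $c$, this event occurs for infinitely many $\delta=1/n$. Along those $n$ the masses are bounded, so a subsequence converges weakly to a measure $\mu$ on $K$.

The limit has mass at least $m/2$ and is carried by the closed set $\eta[0,\infty)$. By lower semicontinuity, $I_r(\mu)\le L$. The energy method gives $\dim_H\eta[0,\infty)\ge r$ with positive probability.

**Step 4: zero–one law.** The variable $\dim_H\eta[0,t]$ is nondecreasing in $t$, and by scaling its law is the same for all $t>0$. So it is almost surely constant in $t>0$. Letting $t\downarrow0$, Blumenthal's law shows that its value is deterministic. By countable stability of Hausdorff dimension, that value equals $\dim_H\eta[0,\infty)$, so it is at least $r$. Let $r\uparrow p$, and then $u\downarrow0$. ∎

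## 5. Proof of the theorem

Almost surely, $V_p(\gamma)<\infty$ for every rational $p\in(d,2)$, and $\dim_H\eta[0,\infty)\ge d$. Work on this event.

**Part 1.** Given $\alpha<1/d$, choose such a $p$ with $\alpha\le1/p$. The function $v(t)=V_p(\gamma|_{[0,t]})^p$ is finite, continuous and nondecreasing on $[0,\infty]$. For $s\le t$ it satisfies $|\gamma(t)-\gamma(s)|^p\le v(t)-v(s)$. Therefore
$$\sigma(t)=\frac{v(t)+1-e^{-t}}{v(\infty)+1}$$
is an increasing homeomorphism from $[0,\infty]$ onto $[0,1]$. The curve $\tilde\gamma=\gamma\circ\sigma^{-1}$ satisfies
$$|\tilde\gamma(t)-\tilde\gamma(s)|\le(v(\infty)+1)^{1/p}\,|t-s|^{1/p},$$
so it is $\alpha$-Hölder.

**Part 2.** The map $\phi$ is locally bi-Lipschitz on $\overline{\mathbb H}$, so the image of $\gamma$ has Hausdorff dimension at least $d$. An $\alpha$-Hölder image of $[0,1]$ is covered by $n$ sets of diameter $O(n^{-\alpha})$, so it has dimension at most $1/\alpha$. An $\alpha$-Hölder reparametrization therefore forces $\alpha\le1/d$. ∎

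## References

[AB] M. Aizenman and A. Burchard, Hölder regularity and dimension bounds for random curves, *Duke Math. J.* 99 (1999).

[B] V. Beffara, The dimension of the SLE curves, *Ann. Probab.* 36 (2008).

[FT] P. Friz and H. Tran, On the regularity of SLE trace, *Forum Math. Sigma* 5 (2017); arXiv:1611.01107.

[FV] P. Friz and N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[HY] N. Holden and Y. Yuan, Regularity of the Schramm–Loewner evolution: up-to-constant variation and modulus of continuity, arXiv:2211.15609.

[JL] F. Johansson Viklund and G. Lawler, Optimal Hölder exponent for the SLE path, *Duke Math. J.* 159 (2011).

[L] G. Lawler, Dimension and natural parametrization for SLE curves, arXiv:0712.3263.

[LS] G. Lawler and S. Sheffield, A natural parametrization for the Schramm–Loewner evolution, *Ann. Probab.* 39 (2011).

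[LW] G. Lawler and B. Werness, Multi-point Green's functions for SLE and an estimate of Beffara, *Ann. Probab.* 41 (2013).

[MP] P. Mörters and Y. Peres, *Brownian Motion*, Cambridge University Press, 2010.

[O] OpenAI, *An exact Hausdorff gauge for SLE* and *An explicit exact Hausdorff gauge for SLE*, preprints, September 2026, github.com/openai/math.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RS] S. Rohde and O. Schramm, Basic properties of SLE, *Ann. of Math.* 161 (2005).

[SW] O. Schramm and D. Wilson, SLE coordinate changes, *New York J. Math.* 11 (2005).

[SZ] O. Schramm and W. Zhou, Boundary proximity of SLE, arXiv:0711.3350.

[W] B. Werness, Regularity of Schramm–Loewner evolutions, annular crossings, and rough path theory, *Electron. J. Probab.* 17 (2012); arXiv:1107.3524.

[Y] Y. Yuan, Refined regularity of SLE, arXiv:2109.12992.

[Z1] D. Zhan, Optimal Hölder continuity and dimension properties for SLE with Minkowski content parametrization, *Probab. Theory Related Fields* 175 (2019).

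[Z2] D. Zhan, Uniform dimension theorem for SLE in natural time, arXiv:2611.02493.

[Z3] D. Zhan, Exponential integrability of SLE Minkowski content, arXiv:2611.34878.
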